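\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qb}{\bar{\mathbb{Q}}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Gal}{\mathrm{Gal}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Kummer-faithfulness of Galois extensions\\ of a number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the number fields $k$ for which every Kummer-faithful
Galois extension of $k$ is highly Kummer-faithful in the sense of
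Ozeki and Taguchi. They are exactly the fields with no CM subfield.
Over an arbitrary number field, we characterize the highly
Kummer-faithful Galois extensions in terms of Hecke characters, and
we prove a parallel criterion for torsion coefficients.
As an application, we obtain finiteness theorems for torsion points
of semi-abelian varieties over infinite Galois extensions.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $k$ be a number field and $K$ a Galois extension of $k$, possibly
of infinite degree. Following Mochizuki \cite{Mo}, we call $K$
\emph{Kummer-faithful} if no semi-abelian variety over a finite
extension of $K$ has a non-zero divisible rational point, and
\emph{torally Kummer-faithful} if this holds for tori.
Such fields serve as base fields in anabelian geometry.
Ozeki and Taguchi \cite{OT} introduced \emph{highly Kummer-faithful}
fields by imposing a vanishing condition on the cohomology of all
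proper smooth varieties (Section 2.1). They showed that, for our $K$,
\[
\text{highly Kummer-faithful}\ \Rightarrow\
\text{Kummer-faithful}\ \Rightarrow\
\text{torally Kummer-faithful},
\]
and that $K$ is highly Kummer-faithful if its ramification breaks are
bounded at each finite place. To our knowledge, it has not been
decided when these implications can be reversed.
Our main result decides this for every $k$.

\begin{theorem}[= Theorem \ref{Main}]
\label{Intro}
$(1)$ Suppose that $k$ contains no CM field. Then each of the three
properties above holds for $K$ if and only if there is no prime $\ell$
such that $K$ contains the cyclotomic $\Z_\ell$-extension of $k$.

\noindent
$(2)$ Suppose that $k$ contains a CM field. Then neither implication
can be reversed, even for $\Z_\ell$-extensions of $k$.
\end{theorem}

\noindent
Behind Theorem \ref{Intro} is a necessary and sufficient condition for
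high Kummer-faithfulness, valid for any $k$, which involves only the
maximal abelian subextension of $K/k$ (Proposition \ref{P1}).
We also prove such a criterion for $\Q/\Z$-coefficients
(Proposition \ref{P2}). It shows, for instance, that if $K/\Q$ is
Galois and $[K(\mu_N):K]\to\infty$, then every semi-abelian variety
over $K$ has finite torsion. The theorems of Ribet \cite{Ri} and
R\"ossler--Szamuely \cite{RS} concern the opposite extreme
$K=k(\mu_\infty)$ and cohomology of odd degree.

The methods have well-known antecedents. Passing to the determinant of
a space of invariants is a standard step in theorems of this kind
(cf.\ \cite{OT}). For torsion coefficients we compare tame inertia
weights with Frobenius eigenvalues, as Ozeki \cite{Oz} does following
Rasmussen and Tamagawa; see also \cite{Se2}, Section 3, and \cite{LV}.
The link between complex multiplication and infinite torsion over
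$\Z_\ell$-extensions is due to Wingberg \cite{Wi}.

The paper is arranged as follows. Section 1 collects the facts we need
on Hecke characters and \'etale cohomology. Section 2 contains the
two criteria and the main theorem. Section 3 gives examples and a
consequence for Mordell--Weil groups.

\vspace{2mm}

\noindent
{\bf Notation:}

\noindent
All algebraic extensions of $\Q$ lie in a fixed closure $\Qb$, and
$G_L:=\Gal(\Qb/L)$. We put $\Sigma_k:=\mathrm{Hom}(k,\Qb)$.
For a finite place $v$, the symbols $I_v$, $\Fr_v$ and $q_v$ stand for
an inertia group, an arithmetic Frobenius and the order of the residue
field. The letter $\lambda$ denotes an embedding $\Qb\to\Qb_\ell$,
said to be above $\ell$. We write $\chi_\ell$ for the $\ell$-adic
cyclotomic character, whose Hodge--Tate weight is $1$.
A bar over a character denotes its reduction.
We abbreviate $H^i_{\text{\'et}}(X_{\Qb},-)$ to $H^i(X,-)$.

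\section{Hecke characters and \'etale cohomology}

\subsection{Algebraic Hecke characters}

An \emph{algebraic Hecke character} of $k$ of type
$n=(n_\sigma)\in\Z^{\Sigma_k}$ is a homomorphism $\psi$ from the group
of fractional ideals prime to some ideal $\mathfrak m$ to $\Qb^\times$
such that
\[
\psi((\alpha))=\prod_{\sigma\in\Sigma_k}\sigma(\alpha)^{n_\sigma}
\]
for all totally positive $\alpha\equiv1\bmod\mathfrak m$.
Its values lie in a number field. For each $\lambda$ there is a
continuous character $\psi_\lambda\colon G_k\to\Qb_\ell^\times$ with
$\psi_\lambda(\Fr_v)=\lambda(\psi(v))$ for almost all $v$.
Under the reciprocity map, it is given on an open subgroup of
$(\mathcal O_k\otimes\Z_\ell)^\times$ by
\begin{equation}
\label{loc}
u\longmapsto\prod_\sigma(\lambda\sigma)(u)^{-n_\sigma}.
\end{equation}
The norm character $\mathbf N$ has type $(1,\dots,1)$, and
$\mathbf N_\lambda=\chi_\ell$. A character of type $0$ has finite order.
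We use the following classical facts
(\cite{Se1}, Chapters II and III; \cite{Sc}, Chapters 0 and 1).

\vspace{2mm}

\noindent
(A-1) A vector $n$ is the type of an algebraic Hecke character if and
only if $\prod_\sigma\sigma(\varepsilon)^{n_\sigma}=1$ for all
$\varepsilon$ in a subgroup of finite index of $\mathcal O_k^\times$.
Equivalently, there is an integer $w$ with $n_\sigma+n_{c\sigma}=w$ for
all $\sigma$ and all complex conjugations $c\in G_\Q$.
We call $w$ the \emph{weight}. Every complex absolute value of
$\psi(v)$ is $q_v^{w/2}$. If $k$ contains no CM field, then $n$ is
constant. Otherwise $n_\sigma$ depends only on the restriction of
$\sigma$ to the maximal CM subfield of $k$.

\vspace{2mm}

\noindent
(A-2) Fix $\lambda$. A continuous character $G_k\to\Qb_\ell^\times$
which is Hodge--Tate at all places above $\ell$ equals $\psi_\lambda$
for an algebraic Hecke character $\psi$. Its Hodge--Tate weight at the
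embedding $\lambda\sigma$ is $n_\sigma$.

\vspace{2mm}

\noindent
(A-3) (\cite{Sh}, Theorem 6.) Suppose that $\psi$ has weight $1$ and
that all $n_\sigma$ lie in $\{0,1\}$. Then there are a finite extension
$k'/k$ and an abelian variety $B$ with complex multiplication over $k'$
such that $\psi_\lambda|_{G_{k'}}$ is a direct summand of
$V_\ell(B)\otimes\Qb_\ell$ for every $\lambda$.

\begin{lemma}
\label{Real}
Let $\psi$ have type $n$ and weight $w$. Put $r=\max_\sigma n_\sigma$
and $i=2r-w$. Then there are a finite extension $k'/k$ and an abelian
variety $B$ with complex multiplication over $k'$ $($possibly zero$)$
such that $\psi_\lambda|_{G_{k'}}$ is a direct summand of
$H^i(B,\Qb_\ell(r))$ for every $\lambda$.
\end{lemma}

\begin{proof}
The character $\mathbf N^r\psi^{-1}$ has weight $i$ and type
$m_\sigma=r-n_\sigma\ge0$. If $n$ is constant, this character has
finite order and we take $B=0$. Otherwise let $F$ be the maximal CM
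subfield of $k$, and choose one member $\tau$ of each pair
$\{\tau,\bar\tau\}$ of conjugate embeddings of $F$.
For $1\le j\le i$, let $\Phi_j$ be the CM type which contains $\tau$
if $j\le m_\tau$ and contains $\bar\tau$ otherwise.
Since $m_\tau+m_{\bar\tau}=i$, the vector $m$ is the sum of the
characteristic functions of the sets
$\{\sigma\mid\sigma|_F\in\Phi_j\}$.
By (A-1), these functions are the types of characters $\psi_j$, and
$\mathbf N^r\psi^{-1}$ differs from $\psi_1\cdots\psi_i$ by a character
of finite order. Take $B_j$ for $\psi_j$ as in (A-3), over a field $k'$
on which this finite character is trivial. As $H^1(B_j,\Q_\ell)$ is
dual to $V_\ell(B_j)$, the K\"unneth formula shows that
$B=\prod_jB_j$ works.
\end{proof}

\subsection{Cohomology of proper smooth schemes}

Let $X$ be a proper smooth scheme over $k$ and let $i\ge0$ and $r$ be
integers. Put $V_\ell=H^i(X,\Q_\ell(r))$. By comparison with singular
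cohomology, $H^*(X,\Z_\ell)$ is torsion-free for almost all $\ell$.
For such $\ell$, the module $\bar V_\ell=H^i(X,\F_\ell(r))$ is the
reduction of a lattice in $V_\ell$, and it is the $\ell$-torsion
subgroup of $H^i(X,\Q/\Z(r))$.

\vspace{2mm}

\noindent
(C-1) (\cite{De}, Corollaire 3.3.9.) If $X$ has good reduction at
$v\nmid\ell$, then $V_\ell$ is unramified at $v$. The characteristic
polynomial of $\Fr_v$ has rational coefficients independent of $\ell$,
and its roots have absolute value $q_v^{(2r-i)/2}$.

\vspace{2mm}

\noindent
(C-2) (\cite{Fa}.) At each $v\mid\ell$, the representation $V_\ell$ is
Hodge--Tate with weights in $[r-i,r]$. It is crystalline if $X$ has
good reduction at $v$.

\vspace{2mm}

\noindent
(C-3) (\cite{Be}, Proposition 6.3.2.) For each finite place $v$, there
is an open subgroup of $I_v$ which acts unipotently on $V_\ell$ for all
$\ell$ with $v\nmid\ell$.

\vspace{2mm}

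\noindent
(C-4) (\cite{FL}, Th\'eor\`eme 5.3; see \cite{Ca} for the ramified
case.) Let $v\mid\ell$ be absolutely unramified, and let $T$ be a stable
lattice in a crystalline representation of the decomposition group at
$v$ with Hodge--Tate weights in $[0,i]$, where $i<\ell-1$.
Then $I_v$ acts on each $h$-dimensional simple $\F_\ell[I_v]$-subquotient
of $T/\ell T$ through a character
$\theta_1^{a_1}\cdots\theta_h^{a_h}$ with $0\le a_j\le i$.
Here $\theta_1,\dots,\theta_h$ are the fundamental characters of
level $h$.

\begin{lemma}
\label{Tame}
For almost all $\ell$, the following holds. If $W$ is an
$s$-dimensional $G_k$-submodule of $\bar V_\ell$ and $v\mid\ell$, then
$\det W=\bar\chi_\ell^{\,b_v}$ on $I_v$ for an integer $b_v$ with
$(r-i)s\le b_v\le rs$.
\end{lemma}

\begin{proof}
For almost all $\ell$ we may apply (C-4) to the dual of
$H^i(X,\Z_\ell)$, by (C-2). The determinant over $\F_\ell$ of a simple
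subquotient as in (C-4) is the norm of its character, namely
$\bar\chi_\ell^{\,a_1+\dots+a_h}$. Now dualize, twist by $r$, and
multiply over the composition factors of $W|_{I_v}$.
\end{proof}

\section{Criteria for Kummer-faithfulness}

Throughout this section, $K$ is a Galois extension of the number
field $k$.

\subsection{Faithfulness and character conditions}

We consider four conditions on $K$. In each of them, $L$ runs through
all finite extensions of $K$.

\vspace{2mm}

\noindent
(TKF) $\bigcap_{N\ge1}NA(L)=0$ for every torus $A$ over $L$.

\vspace{2mm}

\noindent
(KF) $\bigcap_{N\ge1}NA(L)=0$ for every semi-abelian variety $A$ over $L$.

\vspace{2mm}

\noindent
(HKF) $H^i(X,\Q_\ell(r))^{G_L}=0$ for every proper smooth $X$ over $L$,
every $\ell$, and all $i\ne2r$.

\vspace{2mm}

\noindent
(Fin) $H^i(X,\Q/\Z(r))^{G_L}$ is finite for every proper smooth $X$
over $L$ and all $i\ne2r$.

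\vspace{2mm}

\noindent
The first three say that $K$ is torally Kummer-faithful,
Kummer-faithful and highly Kummer-faithful, respectively.
By Poincar\'e duality, (HKF) is unchanged if we replace invariants by
coinvariants. The group $H^i(X,\Q_\ell/\Z_\ell(r))^{G_L}$ is finite if
and only if $H^i(X,\Q_\ell(r))^{G_L}=0$. Hence (Fin) implies (HKF).

\begin{remark}
\label{Red}
In checking these conditions, we may enlarge $L$. So we may assume that
$L=Kk'$ for a finite Galois extension $k'/k$ over which $A$ or $X$ is
defined. Then $L$ is Galois over $k$. For (HKF) and (Fin), we may even
assume that $X$ is defined over $k$. Indeed, regarding a $k'$-scheme as
a $k$-scheme replaces its cohomology by the induced module, which
contains the original one as a $G_{k'}$-submodule.
\end{remark}

The next lemma is in \cite{OT}. We include its short proof.

\begin{lemma}
\label{Tors}
The field $K$ satisfies $\mathrm{(KF)}$ $($resp.\ $\mathrm{(TKF)})$ if
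and only if $A(L)[\ell^\infty]$ is finite for every finite $L/K$, every
semi-abelian variety $($resp.\ torus$)$ $A$ over $L$, and every $\ell$.
In particular,
$\mathrm{(HKF)}\Rightarrow\mathrm{(KF)}\Rightarrow\mathrm{(TKF)}$.
\end{lemma}

\begin{proof}
If $A(L)[\ell^\infty]$ is infinite, it contains the divisible group
$\Q_\ell/\Z_\ell$. Conversely, assume the finiteness and let
$x\in A(L)$ be divisible. We may assume that $L=Kk'$ and $x\in A(k')$.
Let $\ell^c$ kill $A(L)[\ell^\infty]$, and write $x=\ell^{n+c}y$ with
$y\in A(L)$. For $g\in\Gal(L/k')$ we have $gy-y\in A(L)[\ell^\infty]$,
so $\ell^cy\in A(k')$. Thus $x$ is divisible in $A(k')$ by every prime
power, hence by every positive integer. Since number fields are
Kummer-faithful (\cite{Mo}), $x=0$.

For the last assertion, note that
$\mu_\infty=H^0(\mathrm{Spec}\,L,\Q/\Z(1))$, and that the torsion of an
abelian variety is $H^1(-,\Q/\Z(1))$ of its dual.
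\end{proof}

\begin{question}
For which $k$ can the two implications of Lemma \ref{Tors} be reversed
for all Galois extensions $K/k$? How can we recognize $\mathrm{(HKF)}$
and $\mathrm{(Fin)}$ without reference to varieties?
\end{question}

We answer the second question with the following conditions. In both,
$\psi$ runs through the algebraic Hecke characters of $k$ of
\emph{non-zero weight}.

\vspace{2mm}

\noindent
(H-1) For all $\psi$ and $\lambda$, the character $\psi_\lambda$ is
non-trivial on $G_K$.

\vspace{2mm}

\noindent
(H-2) For each $\psi$, there are only finitely many $\ell$ such that
$\bar\psi_\lambda$ is trivial on $G_K$ for some $\lambda$ above $\ell$.

\vspace{2mm}

\noindent
These conditions depend only on $K\cap k^{\mathrm{ab}}$.

\subsection{Main results}

The main theorems rest on two propositions.

\begin{proposition}
\label{P1}
The field $K$ satisfies $\mathrm{(HKF)}$ if and only if it satisfies
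{\rm (H-1)}.
\end{proposition}

\begin{proposition}
\label{P2}
The field $K$ satisfies $\mathrm{(Fin)}$ if and only if it satisfies
{\rm (H-1)} and {\rm (H-2)}.
\end{proposition}

\noindent
For the second one we need a lemma.

\begin{lemma}
\label{Key}
Let $X$, $i$ and $r$ be as in Section 1.2. Suppose that a non-zero
$G_k$-submodule $W_\ell\subset\bar V_\ell$ is given for each $\ell$ in an
infinite set $S$. Then there are integers $s,m\ge1$ and an algebraic
Hecke character $\psi$ of $k$ of weight $s(2r-i)$ such that, for
infinitely many $\ell\in S$, we have $(\det W_\ell)^m=\bar\psi_\lambda^m$
for some $\lambda$ above $\ell$.
\end{lemma}

\begin{proof}
We shall repeatedly replace $S$ by an infinite subset.
First we may assume that $s=\dim W_\ell$ is constant and that
Lemma \ref{Tame} applies. Put $\delta_\ell=\det W_\ell$.
As $X$ has only finitely many places of bad reduction, (C-1) and (C-3)
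give an even integer $e>0$, independent of $\ell$, such that
$\delta_\ell^e$ is unramified away from $\ell$, including at the real
places.

Choose one $\lambda$ above each $\ell\in S$. For $\sigma\in\Sigma_k$,
let $v\mid\ell$ be the place defined by $\lambda\sigma$, and let
$n_\sigma$ be the integer $b_v$ of Lemma \ref{Tame}. These integers are
bounded independently of $\ell$. So we may assume that $n=(n_\sigma)$ is
the same for all $\ell\in S$. Under the local reciprocity map,
$\chi_\ell$ sends a unit $u$ at $v\mid\ell$ to $N_{k_v/\Q_\ell}(u)^{-1}$.
The global reciprocity law therefore gives
\begin{equation}
\label{rec}
\prod_{v\nmid\ell}\delta_\ell^e(\Fr_v)^{v(\alpha)}
=\prod_\sigma\sigma(\alpha)^{en_\sigma}\bmod\lambda
\end{equation}
for every $\alpha\in k^\times$ prime to $\ell$.

Take for $\alpha$ a unit $\varepsilon$. Then the algebraic number
$\prod_\sigma\sigma(\varepsilon)^{en_\sigma}-1$ vanishes modulo primes
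of infinitely many residue characteristics, so it is zero. By (A-1),
there is an algebraic Hecke character $\psi$ of type $n$.
Let $w$ be its weight and $\mathfrak m$ a modulus for it.

To compute $w$, fix a place $v_0$ of good reduction for $X$ and write
$v_0^h=(\pi)$ with $h\ge1$. For $v_0\nmid\ell$, the element
$\delta_\ell(\Fr_{v_0})$ is the reduction modulo $\lambda$ of a product
$\beta$ of $s$ roots of the characteristic polynomial in (C-1).
There are finitely many such products, so we may assume that $\beta$ is
independent of $\ell\in S$. Then (\ref{rec}) with $\alpha=\pi$ is a
congruence between two fixed algebraic numbers which holds for
infinitely many $\ell$. Hence
\[
\beta^{eh}=\prod_\sigma\sigma(\pi)^{en_\sigma}.
\]
The two sides have complex absolute values $q_{v_0}^{ehs(2r-i)/2}$ and
$q_{v_0}^{ehw/2}$. Thus $w=s(2r-i)$.

Finally, let $h_{\mathfrak m}$ be the order of the narrow ray class
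group modulo $\mathfrak m$. For $v\nmid\ell\mathfrak m$, apply
(\ref{rec}) to a totally positive generator
$\alpha\equiv1\bmod\mathfrak m$ of $v^{h_{\mathfrak m}}$.
It shows that the $eh_{\mathfrak m}$-th powers of $\delta_\ell$ and
$\bar\psi_\lambda$ agree at $\Fr_v$. By the Chebotarev density theorem,
we can take $m=eh_{\mathfrak m}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
Suppose that (H-1) fails for $\psi$ and $\lambda$. Take $k'$, $B$, $i$
and $r$ as in Lemma \ref{Real}, and put $L=Kk'$. Then $2r-i\ne0$, and
$G_L$ has a non-zero fixed vector in $H^i(B,\Qb_\ell(r))$, hence in
$H^i(B,\Q_\ell(r))$. So (HKF) fails.

Suppose that (HKF) fails. By Remark \ref{Red}, there are $X$ over $k$,
a finite extension $L/K$ which is Galois over $k$, a prime $\ell$ and
$i\ne2r$ such that $W=H^i(X,\Q_\ell(r))^{G_L}$ is non-zero.
As $G_L$ is normal in $G_k$, the space $W$ is $G_k$-stable.
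By (C-2) and (A-2), $\det W=\psi_\lambda$ for an algebraic Hecke
character $\psi$ of $k$. Its weight is $(2r-i)\dim W\ne0$ by (C-1).
Since $\psi_\lambda$ is trivial on $G_L$, the character $\psi^{[L:K]}$
violates (H-1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
Assume (Fin). Then (H-1) holds by Proposition \ref{P1}.
Suppose that (H-2) fails for $\psi$. Take $k'$, $B$, $i$ and $r$ as in
Lemma \ref{Real}, and put $L=Kk'$. The character $\bar\psi_\lambda$ is a
composition factor of $H^i(B,\F_\ell(r))\otimes\bar\F_\ell$.
Since $G_{k'}$ acts on this space through an abelian quotient, there is
an eigenvector with this character. Hence
$H^i(B,\F_\ell(r))^{G_L}\ne0$ for infinitely many $\ell$, which
contradicts (Fin).

Assume (H-1) and (H-2). Take $X$ over $k$ and $L$ Galois over $k$ as in
Remark \ref{Red}, and let $i\ne2r$. By Proposition \ref{P1}, each primary
component of $H^i(X,\Q/\Z(r))^{G_L}$ is finite. Suppose that infinitely
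many of them are non-zero. Then Lemma \ref{Key} applies to
$W_\ell=\bar V_\ell^{G_L}$, and gives $m$ and a character $\psi$ of
non-zero weight. Since $\det W_\ell$ is trivial on $G_L$, the character
$\psi^{m[L:K]}$ violates (H-2).
\end{proof}

Next we construct the fields which separate the three notions.

\begin{definition}
\label{Kab}
Suppose that $k$ contains a CM field $F$, and choose a CM type $\Phi$ of
$F$. Let $\varphi$ be an algebraic Hecke character of $k$ whose type is
$1$ at the $\sigma$ with $\sigma|_F\in\Phi$, and $0$ at the others.
Fix an odd prime $\ell$ which splits completely in the field of values
of $\varphi$, and fix $\lambda$ above $\ell$. For coprime integers
$a>b\ge0$, put $\psi=\varphi^{a-b}\mathbf N^b$. Its type takes exactly
the values $a$ and $b$, and its weight is $a+b$. The character
$\psi_\lambda\colon G_k\to\Z_\ell^\times$ has infinite image.
We denote by $K_{a,b}$ the fixed field of the kernel of
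$\psi_\lambda^{\ell-1}$. It is a $\Z_\ell$-extension of $k$.
\end{definition}

\begin{proposition}
\label{P3}
$(1)$ The field $K_{a,b}$ satisfies $\mathrm{(TKF)}$.

\noindent
$(2)$ It satisfies $\mathrm{(KF)}$ if and only if $(a,b)\ne(1,0)$.

\noindent
$(3)$ It does not satisfy $\mathrm{(HKF)}$. The least degree $i$ in
which the vanishing required by $\mathrm{(HKF)}$ fails is $a-b$.
\end{proposition}

\begin{proof}
Let $k'/k$ be finite and put $L=K_{a,b}k'$, so that
$\Gal(L/k')\simeq\Z_\ell$. Let $p$ be a prime and $X$ a proper smooth
scheme over $k'$. We claim that
\begin{equation}
\label{claim}
\begin{gathered}
\text{if } i\ne2r \text{ and } H^i(X,\Q_p(r))^{G_L}\ne0,\\
\text{then } sa,\,sb\in[r-i,r] \text{ for some integer } s\ne0.
\end{gathered}
\end{equation}
Indeed, the abelian group $\Gal(L/k')$ has an eigenvector in
$H^i(X,\Qb_p(r))^{G_L}$. Its character $\eta$ has infinite order by
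(C-1). A continuous homomorphism from $\Z_\ell$ to the unit group of a
finite extension of $\Q_p$ has finite image if $p\ne\ell$. So $p=\ell$.
The continuous homomorphisms $\Z_\ell\to\Qb_\ell$ form a line. Hence
$\log\eta=s\log\psi_\lambda$ on $G_{k'}$ for some $s\in\Qb_\ell^\times$.
By (C-2) and (A-2), $\eta$ comes from an algebraic Hecke character of
$k'$ whose type has entries in $[r-i,r]$. Compare the expressions
(\ref{loc}) for $\eta$ and for $\psi_\lambda|_{G_{k'}}$.
The embeddings of $k'$ in $\Qb_\ell$ are linearly independent, so the
type of $\eta$ is $s$ times that of $\psi_\lambda|_{G_{k'}}$.
Thus $sa$ and $sb$ are integers in $[r-i,r]$. As $a$ and $b$ are
coprime, $s$ is an integer. This proves (\ref{claim}).

(1) The conclusion of (\ref{claim}) is impossible for $(i,r)=(0,1)$.
So $\mu_{p^\infty}(L)$ is finite for all $p$ and $L$, and
Lemma \ref{Tors} applies.

(2) For $(i,r)=(1,1)$, the conclusion of (\ref{claim}) forces
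$(a,b)=(1,0)$. In all other cases, therefore, abelian varieties have
finite $p$-primary torsion over $L$. Together with (1) and
Lemma \ref{Tors}, this gives (KF). If $(a,b)=(1,0)$, take $k'$ and $B$
for $\varphi$ as in (A-3). The character $\varphi_\lambda$ is trivial on
$G_{L'}$ for some finite extension $L'$ of $K_{1,0}k'$.
Then $V_\ell(B)^{G_{L'}}\ne0$, so $B(L')[\ell^\infty]$ is infinite.

(3) By (\ref{claim}), the vanishing holds for $i<a-b$.
Lemma \ref{Real}, applied to $\psi$, gives $r=a$ and $i=a-b$.
As $\psi_\lambda$ becomes trivial over a finite extension of $K_{a,b}$,
the vanishing fails in this degree.
\end{proof}

We can now state and prove the main theorems.

\begin{theorem}
\label{Main}
$(1)$ If $k$ contains no CM field, the following are equivalent for a
Galois extension $K/k$:

$\mathrm{(a)}$ $K$ is highly Kummer-faithful;

$\mathrm{(b)}$ $K$ is Kummer-faithful;

$\mathrm{(c)}$ $K$ is torally Kummer-faithful;

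$\mathrm{(d)}$ there is no prime $\ell$ such that $K$ contains the
cyclotomic $\Z_\ell$-extension of $k$.

\noindent
$(2)$ If $k$ contains a CM field, then for infinitely many $\ell$ there
are $\Z_\ell$-extensions $K_1$ and $K_2$ of $k$ such that $K_1$ satisfies
$\mathrm{(c)}$ but not $\mathrm{(b)}$, and $K_2$ satisfies
$\mathrm{(b)}$ but not $\mathrm{(a)}$.
\end{theorem}

\begin{theorem}
\label{Main2}
Suppose that $k$ contains no CM field. A Galois extension $K/k$
satisfies $\mathrm{(Fin)}$ if and only if $[K(\mu_N):K]\to\infty$ as
$N\to\infty$.
\end{theorem}

\begin{proof}[Proofs of Theorems \ref{Main} and \ref{Main2}]
Theorem \ref{Main} (2) follows from Proposition \ref{P3} with
$K_1=K_{1,0}$ and $K_2=K_{2,1}$.

Suppose that $k$ contains no CM field. By (A-1), each algebraic Hecke
character of non-zero weight has a positive power equal to
$\mathbf N^m$ with $m\ne0$. So it suffices to test (H-1) and (H-2) on
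these characters. Thus (H-1) says that $\chi_\ell(G_K)$ is infinite for
every $\ell$, which is equivalent to (d). Condition (H-2) says that
$[K(\mu_\ell):K]\to\infty$ as the prime $\ell$ tends to infinity.

Now (d) implies (a) by Proposition \ref{P1}, and
(a) $\Rightarrow$ (b) $\Rightarrow$ (c) by Lemma \ref{Tors}.
If (d) fails, a finite extension of $K$ contains $\mu_{\ell^\infty}$ for
some $\ell$, so (c) fails. Finally, (H-1) and (H-2) together say that
$[K(\mu_N):K]\to\infty$ as $N$ runs through the prime powers.
This is equivalent to the same statement for all $N$.
So Theorem \ref{Main2} follows from Proposition \ref{P2}.
\end{proof}

\begin{remark}
If $k$ contains a CM field, (HKF) cannot be tested in any bounded range
of degrees. By Proposition \ref{P3}, the field $K_{n+1,1}$ is
Kummer-faithful and has the required vanishing in all degrees $i<n$,
but not in degree $n$.
\end{remark}

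\section{Applications}

We keep the notation of Section 2.

\subsection{Extensions with little abelian ramification}

Ozeki and Taguchi \cite{OT} proved (HKF) when the ramification breaks of
$K/k$ are bounded at each finite place. By local class field theory,
this hypothesis makes the inertia groups of $(K\cap k^{\mathrm{ab}})/k$
finite. That consequence alone turns out to be enough.

\begin{corollary}
\label{Ram}
Suppose that the inertia groups of $(K\cap k^{\mathrm{ab}})/k$ are
finite. Then $K$ is highly Kummer-faithful. If their orders are bounded,
then $K$ satisfies $\mathrm{(Fin)}$.
\end{corollary}

\begin{proof}
Let $\psi$ have type $n$ and weight $w\ne0$, and put
$t=\sum_\sigma n_\sigma=w[k:\Q]/2$. By (\ref{loc}), $\psi_\lambda$ is
given by $u\mapsto u^{-t}$ on an open subgroup of
$\Z_\ell^\times\subset(\mathcal O_k\otimes\Z_\ell)^\times$.
If $\ell$ is prime to the modulus of $\psi$, this formula holds on all
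of $\Z_\ell^\times$. Hence the inertia groups above $\ell$, of which
there are at most $[k:\Q]$ up to conjugacy, generate an infinite subgroup
of the image of $\psi_\lambda$. For almost all $\ell$, they generate a
subgroup of order at least $(\ell-1)/|t|$ of the image of
$\bar\psi_\lambda$. This gives (H-1) under the first hypothesis and
(H-2) under the second.
\end{proof}

\subsection{Ring class fields}

Let $k$ be a CM field with maximal totally real subfield $k^+$, and let
$c$ be the non-trivial automorphism of $k/k^+$. Let $k^{\mathrm{ac}}$ be
the largest abelian extension of $k$ which is Galois over $k^+$ and on
whose Galois group $c$ acts by inversion. It contains all ring class
fields of $k$, so Corollary \ref{Ram} does not apply to it.
For torsion of elliptic curves over ring class fields, see \cite{NS}.

\begin{corollary}
\label{Ring}
If $K\cap k^{\mathrm{ab}}\subset k^{\mathrm{ac}}$, then $K$ satisfies
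$\mathrm{(Fin)}$. In particular, $k^{\mathrm{ac}}$ is highly
Kummer-faithful.
\end{corollary}

\begin{proof}
Let $\psi$ have weight $w\ne0$. The character $\psi\cdot(\psi\circ c)$
has type $(w,\dots,w)$, so its $m$-th power is $\mathbf N^{wm}$ for some
$m\ge1$. If $\psi_\lambda$ is trivial on $G_K$, it factors through
$\Gal(k^{\mathrm{ac}}/k)$, and its product with its conjugate by $c$ is
trivial. Then $\chi_\ell^{wm}=1$ on $G_k$, which is false. In the same
way, if $\bar\psi_\lambda$ is trivial on $G_K$, then $[k(\mu_\ell):k]$
divides $wm$. This bounds $\ell$. Now apply Proposition \ref{P2}.
\end{proof}

\subsection{Mordell--Weil groups}

\begin{corollary}
Suppose that $K/\Q$ is Galois with $[K(\mu_N):K]\to\infty$, or that $K$
is as in Corollary \ref{Ring} or in the second part of
Corollary \ref{Ram}. Let $L$ be a finite extension of $K$.
Then every semi-abelian variety $A$ over $L$ has only finitely many
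$L$-rational torsion points. If $A$ is an abelian variety, then $A(L)$
is the direct sum of a finite group and a free abelian group.
\end{corollary}

\begin{proof}
In each case $K$ satisfies (Fin). This gives the first assertion, as at
the end of the proof of Lemma \ref{Tors}.

The second assertion follows by a known argument (cf.\ \cite{Mn}).
It is inherited by subgroups, so we may assume that $L=Kk'$ as in
Remark \ref{Red}. Let $t$ be the order of $A(L)_{\mathrm{tors}}$, and let
$k''\subset L$ be a finite extension of $k'$. If a non-zero multiple of
$y\in A(L)$ lies in $A(k'')$, then $gy-y$ is torsion for all
$g\in\Gal(L/k'')$, and so $ty\in A(k'')$. By the Mordell--Weil theorem,
every subgroup of finite rank of the countable group
$A(L)/A(L)_{\mathrm{tors}}$ is therefore finitely generated.
This group is free by Pontryagin's criterion.
\end{proof}

\end{document}
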